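\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\title{Edge contractions and the separation index of 2-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Burton, Datta, Singh and Spreer proved that, for a fixed number of vertices, the triangulated $2$-spheres of largest separation index are exactly the stacked ones. In this article, we give a short, self-contained proof of their theorem. We show that contracting an edge which lies on two $3$-cycles lowers the normalised separation index of a graph by at most $1/20$. Applied at a vertex lying on no separating $3$-cycle, this one inequality gives both the sharp bound and the case of equality.
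\end{abstract}

\noindent{\small {\em MSC 2020\,:} 57Q15, 05C10, 05C40, 05E45.}

\section{Introduction and results}

The {\em separation index} $s(G)$ of a graph $G$ is a weighted count of the connected components of its induced subgraphs (see Definition~\ref{def:s}). It is the entry $\sigma_0$ of the sigma-vector, which Bagchi and Datta \cite{BD} introduced as a tool for recognising tight triangulations. For a simplicial complex $X$, we write $s(X)$ for the separation index of its graph. We give a new proof of the following result, which is Theorem~1.1 of \cite{BDSS}.

\begin{theorem}[Burton, Datta, Singh, Spreer]\label{thm:main}
Every triangulated $2$-sphere $X$ with $n$ vertices satisfies
\[
s(X)\leq \frac{(n-8)(n+1)}{20}.
\]
The two sides are equal if and only if $X$ is stacked.
\end{theorem}

The case of equality matters for applications. It is used in \cite{BDSS} to show that the vertex-links of a tight-neighbourly $3$-manifold are stacked, and hence that such a manifold is tight.

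The proof in \cite{BDSS} removes a vertex of degree $3$, $4$ or $5$. Each degree is treated separately, and the last two require edge flips, injections between families of vertex sets, and several subcases. Murai \cite[Corollary~5.8]{Mu} extended the theorem to normal pseudomanifolds of all dimensions $d\geq 2$ (see also \cite[Lemma~7.2]{MN}). His proof goes through the graded Betti numbers of Stanley--Reisner rings and rigidity theory. Codenotti, Santos and Spreer \cite[Section~3]{CSS} gave an elementary estimate for the effect of deleting a vertex, which is exact when the neighbours of that vertex form a clique.

Our proof contracts an edge instead. The change in the separation index is then given by one formula, whatever the degrees of the end vertices (Lemma~\ref{lem:contract}). The constant $1/20$ appears as the probability that two given symbols out of five come first and second in a random order. No edge flips, binomial identities or algebra are needed, and the only outside input is the elementary topology of discs in the sphere.

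The ingredients have antecedents. Reducing a $2$-sphere by edge contractions goes back to Steinitz \cite{SR}, and Whiteley \cite{Wh} used this reduction to prove generic rigidity. Passing to an innermost separating $3$-cycle is a standard device. The normalisation of $s$ that we use, and its independence of the ground set, are in \cite{MN}, and its interpretation as an expected value is in \cite{CSS}. Closest to Lemma~\ref{lem:contract} is an argument of Murai and Hibi \cite{MH}, who pair the sets $B\cup\{u\}$ and $B\cup\{v\}$, as we do, to show that combinatorial shifting does not decrease graded Betti numbers. Indeed, the weak inequality in that lemma could also be derived from their result and the deletion estimate of \cite{CSS}. What we add is a direct count of components, and the observation that at a suitably chosen edge it proves the whole of Theorem~\ref{thm:main}.

\section{Preliminaries and basic results}

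\subsection{Graphs and stacked spheres}

Graphs are finite and simple. We write $G[A]$ for the subgraph of $G$ induced by $A\subseteq V(G)$, and $q(G)$ for the number of connected components of $G$. The graph with no vertices has $q=0$. For an edge $uv$ of $G$, the {\em contraction} $G/uv$ is the graph on $V(G)\setminus\{u\}$ obtained by deleting $u$ and making $v$ adjacent to all the other neighbours of $u$.

A {\em triangulated $2$-sphere} is a finite simplicial complex whose carrier is homeomorphic to $S^2$. Its {\em graph} is its $1$-skeleton, and its $2$-faces are called {\em triangles}. The link of each vertex is a cycle. The smallest example, and the only one with four vertices, is the boundary $S^2_4$ of a tetrahedron. To {\em star} a new vertex $u$ in a triangle $vab$ is to replace that triangle by $uva$, $uab$ and $ubv$. The spheres which arise from $S^2_4$ by finitely many starrings are called {\em stacked}.

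\subsection{Edge contractions in 2-spheres}

The next two lemmas are standard, and we prove them in the form that we need.

\begin{lemma}\label{lem:vertex}
Every triangulated $2$-sphere $X$ has a vertex $u$ such that each $3$-cycle through $u$ bounds a triangle of $X$.
\end{lemma}

\begin{proof}
Consider the subcomplexes of $X$ which are discs, are bounded by a $3$-cycle, and have an interior vertex. Removing one triangle from $X$ gives such a disc. Choose one, say $D$, with as few interior vertices as possible, and let $u$ be an interior vertex of $D$.

Let $C$ be a $3$-cycle through $u$. All edges at interior vertices of $D$ belong to $D$, and so do all edges between its three boundary vertices. Hence $C\subseteq D$, and $C$ bounds a disc $D'\subseteq D$. The interior vertices of $D'$ are interior vertices of $D$ other than $u$. By minimality there are none, so $D'$ is a triangle.
\end{proof}

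\begin{lemma}\label{lem:reduce}
Let $X$ be a triangulated $2$-sphere with at least five vertices and with graph $G$. Then $X$ has distinct triangles $uva$ and $uvb$ such that $G/uv$ is the graph of a triangulated $2$-sphere $Y$, and one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $X$ arises from $Y$ by starring $u$ in the triangle $vab$.
\item $ab$ is not an edge of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $u$ as in Lemma~\ref{lem:vertex}. Let $v,w_1,\dots,w_{m-1}$ be the vertices of its link in cyclic order, and put $a=w_1$ and $b=w_{m-1}$. By the choice of $u$, two of these $m$ vertices are adjacent in $G$ only if they are consecutive on the link.

Delete all faces containing $u$, and fill the resulting $m$-gon with the triangles $vw_iw_{i+1}$, $1\leq i\leq m-2$ (see Figure~\ref{fig:contract}). None of the inserted faces was already present. Indeed, for $m\geq 4$ each of them contains a diagonal of the $m$-gon, which is not an edge of $G$. For $m=3$, the presence of the triangle $vab$ would force $X=S^2_4$. So the result is a triangulated $2$-sphere $Y$, and its graph is $G/uv$. If $m=3$ then (a) holds, and if $m\geq 4$ then (b) holds.
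\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\draw (90:1.2) -- (162:1.2) -- (234:1.2) -- (306:1.2) -- (18:1.2) -- cycle;
\foreach \x in {162,234,306,18} {\draw (0,0) -- (\x:1.2);}
\draw[very thick] (0,0) -- (90:1.2);
\node at (90:1.45) {$v$};
\node at (162:1.45) {$a$};
\node at (18:1.45) {$b$};
\node at (270:0.4) {$u$};
\draw[thick,->] (2,0) -- (3,0);
\begin{scope}[shift={(5,0)}]
\draw (90:1.2) -- (162:1.2) -- (234:1.2) -- (306:1.2) -- (18:1.2) -- cycle;
\draw (234:1.2) -- (90:1.2) -- (306:1.2);
\node at (90:1.45) {$v$};
\node at (162:1.45) {$a$};
\node at (18:1.45) {$b$};
\end{scope}
\end{tikzpicture}
\caption{Passing from $X$ to $Y$ when $m=5$}
\label{fig:contract}
\end{figure}

\section{Separation index under edge contraction}

\begin{definition}\label{def:s}
For a graph $G$ with vertex set $V$ of size $n$, the {\em separation index} $s(G)$ and its normalisation $t(G)$ are
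\[
s(G):=\sum_{A\subseteq V}\frac{q(G[A])-1}{\binom{n}{|A|}},
\qquad
t(G):=\frac{s(G)}{n+1}.
\]
If $G$ is the graph of a complex $X$, we also write these as $s(X)$ and $t(X)$.
\end{definition}

Arrange the vertices of $G$ and one extra symbol $*$ in a uniformly random order, and let $R$ be the set of vertices preceding $*$. For each $A\subseteq V$ we have $\Prob(R=A)=|A|!\,(n-|A|)!/(n+1)!$, and so
\begin{equation}\label{eq:mean}
t(G)=\Ex\,q(G[R])-1.
\end{equation}
Any subset of the symbols inherits a uniformly random order. In particular, $R\setminus\{u\}$ plays the role of $R$ for a graph on $V\setminus\{u\}$.

\begin{lemma}\label{lem:contract}
Let $uv$ be an edge of a graph $G$, and let $a,b$ be distinct common neighbours of $u$ and $v$. Then
\[
t(G)\leq t(G/uv)+\frac{1}{20}.
\]
The inequality is strict if $ab$ is not an edge. Equality holds if $ab$ is an edge and $u$ has degree $3$.
\end{lemma}

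\begin{proof}
Put $H=G/uv$ and $\delta(A)=q(G[A])-q(H[A\setminus\{u\}])$ for $A\subseteq V$. By \eqref{eq:mean}, $t(G)-t(H)=\Ex\,\delta(R)$. If $A$ contains neither $u$ nor $v$, then $G[A]=H[A]$. If it contains both, then $H[A\setminus\{u\}]=G[A]/uv$. In either case $\delta(A)=0$.

The remaining sets come in pairs $B\cup\{u\}$, $B\cup\{v\}$, where $B\subseteq W:=V\setminus\{u,v\}$. For $x\in\{u,v\}$, let $\mathcal{C}_x$ be the set of components of $G[B]=H[B]$ which contain a neighbour of $x$ in $G$. Adding a vertex adjacent to exactly $k$ components changes the number of components by $1-k$. Therefore
\[
\delta(B\cup\{u\})=1-|\mathcal{C}_u|,
\qquad
\delta(B\cup\{v\})=|\mathcal{C}_u\cup\mathcal{C}_v|-|\mathcal{C}_v|.
\]
These add up to $1-c(B)$, where $c(B):=|\mathcal{C}_u\cap\mathcal{C}_v|$. The two sets of a pair are equally likely, so
\begin{equation}\label{eq:exact}
t(G)-t(H)=\sum_{B\subseteq W}\Prob(R=B\cup\{u\})\,\bigl(1-c(B)\bigr).
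\end{equation}
A component containing $a$ or $b$ belongs to both $\mathcal{C}_u$ and $\mathcal{C}_v$. Hence
\begin{equation}\label{eq:c}
1-c(B)\leq
\begin{cases}
1 & \text{if } a,b\notin B,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Thus \eqref{eq:exact} is at most the probability that $u\in R$ and $v,a,b\notin R$. This event says that, among the five symbols $u,v,a,b,*$, the first is $u$ and the second is $*$. Its probability is $1/20$.

If $ab$ is not an edge, then $c(\{a,b\})=2$. So \eqref{eq:c} is strict for $B=\{a,b\}$, and this term has positive weight in \eqref{eq:exact}. If $ab$ is an edge and $v,a,b$ are the only neighbours of $u$, then $\mathcal{C}_u$ is empty when $a,b\notin B$ and has exactly one element otherwise. So \eqref{eq:c} is an equality for every $B$.
\end{proof}

\begin{corollary}\label{cor:stacked}
A stacked $2$-sphere $X$ with $n$ vertices has $t(X)=(n-8)/20$.
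\end{corollary}

\begin{proof}
For $S^2_4$ only the empty set contributes to $s$, so $t(S^2_4)=-1/5=(4-8)/20$. Starring $u$ in a triangle $vab$ is undone by contracting $uv$. By the equality case of Lemma~\ref{lem:contract}, each starring therefore adds $1/20$ to $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:stacked}, it suffices to prove that $t(X)<(n-8)/20$ whenever $X$ is not stacked. We use induction on $n$. There is nothing to prove for $n=4$, so let $n\geq 5$ and take $Y$ from Lemma~\ref{lem:reduce}. The induction hypothesis and Corollary~\ref{cor:stacked} give $t(Y)\leq (n-9)/20$, with equality only if $Y$ is stacked. By Lemma~\ref{lem:contract},
\[
t(X)\;\leq\; t(Y)+\frac{1}{20}\;\leq\;\frac{n-8}{20}.
\]
In case (a) of Lemma~\ref{lem:reduce}, $Y$ is not stacked because $X$ is not, and so the second inequality is strict. In case (b), the first inequality is strict by Lemma~\ref{lem:contract}.
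\end{proof}

\begin{remark}
The same count works for each size of subset separately. Put $b_k(G)=\sum_{|A|=k}(q(G[A])-1)$, so that $b_0=-1$. Summing $\delta(A)$ over the $k$-element sets in the proof of Lemma~\ref{lem:contract} gives, for $k\geq 1$,
\[
b_k(G)-b_k(H)-b_{k-1}(H)=\sum_{B\subseteq W,\ |B|=k-1}\bigl(1-c(B)\bigr)\leq\binom{n-4}{k-1}.
\]
By Lemma~\ref{lem:reduce} and induction from $S^2_4$, the graph of every $n$-vertex triangulated $2$-sphere satisfies $b_k\leq (k-1)\binom{n-3}{k}$, with equality for stacked spheres. For $k\geq 2$, Hochster's formula identifies the $b_k$ with the Betti numbers in the linear strand of the Stanley--Reisner ring. So we also recover, for $2$-spheres, the bound of Murai \cite[Lemma~5.6]{Mu} and the values for stacked spheres computed by Terai and Hibi \cite{TH}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BD}
B.~Bagchi and B.~Datta, On stellated spheres and a tightness criterion for combinatorial manifolds, {\em European J. Combin.} {\bf 36} (2014), 294--313.

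\bibitem{BDSS}
B.~A.~Burton, B.~Datta, N.~Singh and J.~Spreer, Separation index of graphs and stacked 2-spheres, {\em J. Combin. Theory Ser. A} {\bf 136} (2015), 184--197; arXiv:1403.5862.

\bibitem{CSS}
G.~Codenotti, F.~Santos and J.~Spreer, Average Betti numbers of induced subcomplexes in triangulations of manifolds, {\em Electron. J. Combin.} {\bf 27} (2020); arXiv:1808.04220.

\bibitem{Mu}
S.~Murai, Tight combinatorial manifolds and graded Betti numbers, {\em Collect. Math.} {\bf 66} (2015), 367--386.

\bibitem{MH}
S.~Murai and T.~Hibi, Algebraic shifting and graded Betti numbers, {\em Trans. Amer. Math. Soc.} {\bf 361} (2009), 1853--1865; arXiv:math/0503685.

\bibitem{MN}
S.~Murai and I.~Novik, Face numbers of manifolds with boundary, {\em Int. Math. Res. Not.} (2017), 3603--3646; arXiv:1509.05115.

\bibitem{SR}
E.~Steinitz and H.~Rademacher, {\em Vorlesungen \"uber die Theorie der Polyeder}, Springer, Berlin, 1934.

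\bibitem{TH}
N.~Terai and T.~Hibi, Computation of Betti numbers of monomial ideals associated with stacked polytopes, {\em Manuscripta Math.} {\bf 92} (1997), 447--453.

\bibitem{Wh}
W.~Whiteley, Vertex splitting in isostatic frameworks, {\em Structural Topology} {\bf 16} (1990), 23--30.

\end{thebibliography}

\end{document}
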